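\documentclass{amsart}
\usepackage{fullpage,amssymb,esint,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\G}{\mathsf G}
\newcommand{\N}{\mathsf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
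\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Renormalised polytopic interior-penalty approximation of elliptic
problems with rough lognormal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $-\nabla\cdot(e^Y\nabla u)=f$ in two and three
dimensions, where $Y$ is a Gaussian field of Mat\'ern type with smoothness
$\nu\in(0,1)$, for instance the solution of an elliptic SPDE driven by white
noise. The Galerkin method cannot converge in $L^2$ faster than $h^{2\nu}$.
We show that this barrier can be removed by a deterministic change of the
discrete coefficient.

For piecewise affine interior-penalty and conforming methods on quasi-uniform
meshes, we construct a piecewise constant counterterm, independent of the
sample and of $f$, for which
\[
 h^{1+\nu}\lesssim\|u-u_h\|_{L^2(\Xi;L^2(\Omega))}\lesssim h^{1+\nu-\eps}.
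\]
The lower bound holds for every approximation that uses $O(h^{-d})$ fixed
basis functions or $O(h^{-d})$ fixed linear measurements of the noise. The
meshes may be polytopic, and the field may be sampled by the interior-penalty
method on the same mesh.

For stationary fields on uniform meshes the counterterm is a scalar. Up to the
optimal error, the uncorrected solution is then the exact solution multiplied
by a deterministic polynomial in $h^{2\nu}$. Explicit extrapolation therefore
attains the same rate.
\end{abstract}

\maketitle

\section{Introduction}

A Gaussian field generated by a white-noise-driven elliptic equation is often
only the input to a second computation. In subsurface flow it represents the
logarithm of the permeability, and the object of interest is the pressure.
This combination of the SPDE description of Mat\'ern fields \cite{LRL11} with
Darcy's law is a standard model problem in uncertainty quantification
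\cite{OVV17,CGRF18}. It reads
\begin{equation}\label{eq:darcy}
 -\nabla\cdot(e^Y\nabla u)=f\quad\text{in }\Omega,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $Y$ has Mat\'ern smoothness $\nu\in(0,1)$. The value $\nu=1/2$
corresponds to the exponential covariance and, in three dimensions, to the
solution of $(-\Delta+\kappa^2)Y=\mathcal W$.

Finite element approximation of $Y$ is analysed in \cite{BKK20,CK20}. Pryer
\cite{Pry26} showed that the symmetric interior-penalty (SIP) method on
polytopic meshes approximates the solution of the last equation at the sharp
rate $h^{2-d/2}$. A multilevel Monte Carlo framework for random coefficients
on such meshes is developed in \cite{CEGP26}. We ask how accurately the
pressure can be computed from such a sample by one solve on the same mesh.

The established $L^2$ rate for the Galerkin approximation of \eqref{eq:darcy}
is $h^{2\nu-\eps}$ \cite{CST13,TSGU13}; see \cite{HHS16} for the role of
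quadrature. The exponent $2\nu$ cannot be improved for that method
(Proposition~\ref{prop:lower}). On the other hand, $u$ has almost $1+\nu$
derivatives. The discrete space therefore contains much better approximations
than the Galerkin solution, and the discrepancy is greatest for the roughest
media.

It is classical in hydrology that unresolved fluctuations and discretisation
both bias the effective permeability \cite{Mat67,RN95}. Multiscale methods
avoid this bias by solving local problems for each sample on a finer mesh
\cite{MP14}. Deterministic effective coefficients have been analysed for media
with a small correlation length \cite{FGP21}. Here there is no separation of
scales, and we allow no access to the sample below the mesh size.

The main difficulty is that the bias is not confined to one order of
perturbation theory. Terms of size $h^{2\nu},h^{4\nu},\dots$ all lie above the
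target $h^{1+\nu}$ when $\nu$ is small, and they interact with the coarser
scales of the field. We do not expand them. Instead we regard the consistency
error in a cube as a bilinear form on local solutions, and follow this form as
the cube grows. It has size about $h^{2\nu}$ at the mesh scale. On a cube of
side $\ell$ it is smaller by almost $(h/\ell)^{1-\nu}$, apart from a
deterministic matrix that can be cancelled in the coefficient.

Our first main result, Theorem~\ref{thm:main}, concerns the discrete
coefficient $e^{Y_h}(I+m)$, where $Y_h$ is a piecewise constant sample of the
field. For every $\eps>0$ there is a deterministic piecewise constant matrix
field $m$ such that
\begin{equation}\label{eq:intro}
 h^{1+\nu}\lesssim\|u-u_h\|_{L^2(\Xi;L^2(\Omega))}\lesssim h^{1+\nu-\eps}
 \qquad(f\ne0).
\end{equation}
This holds on convex polytopes, for all $\nu\in(0,1)$, without stationarity
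and without a restriction on the variance. It covers the three-dimensional
sampler of \cite{Pry26}, for which the field converges at rate $1/2$ and the
pressure at every rate below $3/2$.

Our second main result, Theorem~\ref{thm:uniform}, treats stationary fields on
uniform meshes of a cube. The uncorrected solution $u_h^0$ satisfies
\begin{equation}\label{eq:intro2}
 u_h^0=\big(1+c_1h^{2\nu}+\dots+c_ph^{2p\nu}\big)u+O(h^{1+\nu-\eps})
\end{equation}
with deterministic constants $c_j$. These can be eliminated without being
known. For the exponential covariance, $2u_h^0-u_{2h}^0$ converges at every
rate below $3/2$. On general meshes, $m$ is the fixed point of a contraction
that involves expectations of local problems. We do not analyse the cost of
this precomputation, and we do not remove the loss $h^{-\eps}$.

Several ideas come from elsewhere. Harmonic approximation across scales and
almost additive local quantities are tools of quantitative homogenisation
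\cite{AL87,AKM17}. Fixing a counterterm by a vanishing expectation is familiar
from singular SPDEs \cite{BHZ19}, and using one to reduce a discretisation
error follows Symanzik \cite{Sym83}. The localisation argument adapts that of
Nitsche and Schatz \cite{NS74}. Concentration is obtained from the Gaussian
Brascamp--Lieb inequality in the form given in \cite{CDP15}.

Section~\ref{sec:setup} describes the field and the flow problem.
Section~\ref{sec:dg} introduces the discretisation and proves the
deterministic regularity estimates. Section~\ref{sec:ren} constructs the
counterterm and establishes \eqref{eq:intro}. Section~\ref{sec:uniform} proves
\eqref{eq:intro2}.

\section{Problem setup}\label{sec:setup}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded convex polytope and
$(\Xi,\mathcal F,\mathbb P)$ a probability space. We write $\|\cdot\|_\omega$
for the norm of $L^2(\omega\cap\Omega)$, and $\|\cdot\|$ and $(\cdot,\cdot)$
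for the norm and inner product of $L^2(\Omega)$. For operators, $\|\cdot\|$ is
the norm on $L^2(\Omega)$. Fix
\[
 0<\nu<1,\qquad s:=\nu+d/2 .
\]
Let $Y$ be a continuous centred Gaussian field on $\overline\Omega$ with
Cameron--Martin space $\cH$.

\begin{assumption}[Field of Mat\'ern type]\label{ass:field}
Every $\phi\in\cH$ satisfies $\|\phi\|_{H^s(\Omega)}\lesssim\|\phi\|_\cH$.
Every $\phi\in H^s(\R^d)$ with compact support in $\Omega$ belongs to $\cH$
and satisfies $\|\phi\|_\cH\lesssim\|\phi\|_{H^s(\R^d)}$.
\end{assumption}

One example is the stationary Mat\'ern field, which solves
\begin{equation}\label{eq:matern}
 (-\Delta+\kappa^2)^{s/2}Y=\sigma_0\mathcal W\quad\text{in }\R^d,
 \qquad\kappa,\sigma_0>0 .
\end{equation}
Another is the Dirichlet solution of $(-\Delta+\kappa^2)Y=\mathcal W$ in
$\Omega\subset\R^3$, for which $\cH=H^2\cap H_0^1$ and $\nu=1/2$.

Since $H^s(\Omega)\subset C^\nu(\overline\Omega)$, we have
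$\E|Y(x)-Y(y)|^2\lesssim|x-y|^{2\nu}$. By the theorems of Kolmogorov and
Fernique, $\|Y\|_{C^{\alpha}}$ has Gaussian tails for every $\alpha<\nu$. Put
$a:=e^Y$. For deterministic $f\in L^2(\Omega)$, let $u=Tf\in H^1_0(\Omega)$
solve
\[
 (a\nabla u,\nabla w)=(f,w)\qquad\forall w\in H^1_0(\Omega).
\]
Convexity of $\Omega$ enters through the estimate $\|D^2v\|\le\|\Delta v\|$
for the Dirichlet Laplacian, whose domain is $H^2\cap H^1_0$ \cite{Gri85}.

\section{Polytopic interior-penalty discretisation}\label{sec:dg}

\subsection{Meshes and discrete spaces}

\begin{assumption}[Mesh regularity]\label{ass:mesh}
The mesh $\cT_h$ partitions $\Omega$ into polytopes of diameter at most $Ch$,
each star-shaped with respect to a ball of radius at least $ch$.
\end{assumption}

The elementwise trace, inverse, Poincar\'e and approximation inequalities then
hold with constants independent of the number and size of the faces
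\cite[\S3.1]{Pry26}, \cite{CDG22}. In particular $|K|\simeq h^d$ and
$|\partial K|\lesssim h^{d-1}$. We treat two spaces at once. In the
\emph{discontinuous case}, $V_h$ consists of all piecewise affine functions.
In the \emph{conforming case}, $\cT_h$ is a conforming triangulation and $V_h$
consists of the piecewise affine functions in $H^1_0(\Omega)$.

For $v$ in the broken space $H^1(\cT_h)$, let $\jump v$ on $\partial K$ be the
inner minus the outer trace, with $\jump v:=2v$ on $\partial\Omega$. Define
\[
 Rv|_K:=-\frac1{2|K|}\int_{\partial K}\jump v\,n_K,\qquad
 Jv|_K:=\frac{\|\jump v\|_{L^2(\partial K)}}{(h|K|)^{1/2}},\qquad
 \G v:=\nabla_hv+Rv,\qquad \D v:=(\nabla_hv,Jv).
\]
Then $|Rv|\lesssim Jv$. For $\zeta\in\R^d$ we write
$\D v-\zeta:=(\nabla_hv-\zeta,Jv)$. If $\Phi\in H^1(\Omega)^d$ has element
means $\Phi_K$, integration by parts gives
\[
 (\Phi,\G v)+(\nabla\cdot\Phi,v)
 =\tfrac12\sum_K\int_{\partial K}\jump v\,(\Phi-\Phi_K)\cdot n_K .
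\]
Hence
\begin{equation}\label{eq:ibp}
 \int_\Omega\G v=0,\qquad
 |(\Phi,\G v)+(\nabla\cdot\Phi,v)|\lesssim h\sum_K\|\nabla\Phi\|_K\|Jv\|_K .
\end{equation}

Fix a shape-regular, quasi-uniform, conforming triangulation of $\Omega$ of
size comparable to $h$, equal to $\cT_h$ in the conforming case. Let
$\cC:L^2(\Omega)\to H^1_0(\Omega)$ be its Cl\'ement operator. Its value at an
interior vertex is that of the affine $L^2$ projection on the vertex patch.
Let $I_h$ and $\cJ$ both be the $L^2$ projection onto $V_h$ in the
discontinuous case. In the conforming case let $I_h=\cC$ and let $\cJ$ be
nodal interpolation. Write $\omega^+$ for the $Ch$-neighbourhood of $\omega$,
and set
\[
 S_t:=\{x\in\Omega:\dist(x,\partial\Omega)<t\},\qquad
 \N_\omega(v):=\|\D v\|_\omega+h^{-1}\|v\|_\omega .
\]

\begin{lemma}[Approximation and Poincar\'e estimates]\label{lem:approx}
Each $P\in\{\cC,I_h\}$ reproduces affine functions outside $S_{Ch}$, and
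\begin{equation}\label{eq:approx}
 \N_\omega(v-Pv)\lesssim\|\D v\|_{\omega^+}\quad(v\in H^1(\cT_h)),\qquad
 \N_\omega(v-Pv)\lesssim h\|D^2v\|_{\omega^+}\quad(v\in H^2\cap H^1_0).
\end{equation}
If $t\ge h$, $w\in V_h$ and $\eta$ is supported in $\omega$ with
$|D^j\eta|\lesssim t^{-j}$ for $j\le2$, then
\begin{equation}\label{eq:super}
 \N_\Omega(\eta w-\cJ(\eta w))\lesssim
 (h/t)\big(\|\D w\|_{\omega^+}+t^{-1}\|w\|_{\omega^+}\big).
\end{equation}
Finally, $\|v-c\|_\omega\lesssim t\|\D v\|_{\omega^+}$ if
$\omega\subset\Omega$ is a cube of side $t\ge h$ and $c$ is the mean of $v$,
or if $\omega=S_t$ and $c=0$.
\end{lemma}

\begin{proof}
Extend $v$ by zero. On a ball $B$ of radius comparable to $h$, its total
variation is at most $Ch^{d/2}\|\D v\|_{B^+}$. Apply the $L^1$ Poincar\'e
inequality for functions of bounded variation on a larger ball that contains
all elements meeting $B$. The means of $v$ on these elements then differ from
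a constant $c$ by at most $Ch^{1-d/2}\|\D v\|_{B^+}$. If $B$ meets
$\partial\Omega$, a fixed fraction of the larger ball lies outside $\Omega$,
and we may take $c=0$. The elementwise Poincar\'e inequality gives
$\|v-c\|_B\lesssim h\|\D v\|_{B^+}$.

Local $L^2$ stability and the inverse and trace inequalities now give the
first bound in \eqref{eq:approx}. The second bound and \eqref{eq:super} follow
from the Bramble--Hilbert lemma, since
$|D^2(\eta w)|\lesssim t^{-1}|\nabla w|+t^{-2}|w|$ on each element. For the
last assertion, apply the usual inequality to $\cC v$ and use
\eqref{eq:approx}.
\end{proof}

\subsection{SIP form and discrete field}

For a piecewise constant matrix field $A$ and $v,w\in H^1(\cT_h)$, define
\[
 \fa[A](v,w):=(A\nabla_hv,\nabla_hw)+(ARv,\nabla_hw)+(A\nabla_hv,Rw)
 +\sum_K\frac{\gamma\tr A|_K}{dh}\int_{\partial K}\jump v\jump w .
\]
This is the SIP form on piecewise affine functions, and it reduces to
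$(A\nabla v,\nabla w)$ on $H^1_0(\Omega)$. It is linear in $A$ and bounded by
$C\int|A||\D v||\D w|$. We put $\fa_0:=\fa[I]$.

Let $Y_h$ be a piecewise constant field such that $(Y,Y_h)$ is centred
Gaussian. With $\Pi_0$ the projection onto piecewise constants, set
$e:=Y_h-\Pi_0Y$.

\begin{assumption}[Discrete field]\label{ass:sampler}
For all piecewise constant $\varphi$,
\begin{equation}\label{eq:S}
 \Var\,(e,\varphi)\lesssim h^{2s}\|\varphi\|^2 .
\end{equation}
In addition, one of the following holds.
\begin{enumerate}
\item[(a)] $Y_h|_K$ is the integral of $Y$ against a probability measure on
$\overline K$.
\item[(b)] $\Var\,(Y_h,\varphi)\gtrsim h^{2s}\|\varphi\|^2$ for all piecewise
constant $\varphi$.
\end{enumerate}
\end{assumption}

Element means satisfy \eqref{eq:S} and (a). So do barycentre values on convex
elements if $s\le2$, by the Bramble--Hilbert lemma. For the three-dimensional
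Dirichlet field, let $L=-\Delta+\kappa^2$ and let $L_h$ be its SIP
discretisation, with $L^2$ projection $\Pi_h$. Take for $Y_h$ the element
means of the SIP solution driven by the same white noise. Then \eqref{eq:S}
follows from $\|L^{-1}-L_h^{-1}\Pi_h\|\lesssim h^2$ \cite[\S3.3]{Pry26}, and
(b) follows from $\|L_h\|\lesssim h^{-2}$.

Given a deterministic piecewise constant matrix field $m$ with
$\|m\|_\infty\le1/2$, not necessarily symmetric, let $u_h=T_hf\in V_h$ solve
\begin{equation}\label{eq:scheme}
 \fa[A_h](u_h,w)=(f,w)\quad\forall w\in V_h,\qquad A_h:=e^{Y_h}(I+m).
\end{equation}
We fix $\gamma$ so large that
$\fa[A_h](v,v)\gtrsim\int e^{Y_h}|\D v|^2$. This is possible element by
element because $|Rv|\lesssim Jv$. For $g\in L^2(\Omega)$, the dual solution
$z_h\in V_h$ satisfies $\fa[A_h](w,z_h)=(g,w)$ for all $w\in V_h$.

\subsection{Dyadic scales}

Fix
\[
 \nu/2<\alpha<\nu,\qquad0<\theta<1-\nu,\qquad0<\delta<1/2,\qquad
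 \tau:=1-\nu+\alpha\in(\alpha,1).
\]
Let $H\simeq h^\delta$ and $r_0\simeq C_0h$ be powers of two, where $C_0$ is a
large constant. We take $h$ small and assume $\|m\|_\infty\le h^\alpha$. The
notation $X\preceq X'$ means $X\lesssim H^{-c}X'$ with an absolute exponent
$c$. An event is \emph{overwhelming} if its complement has probability
$O(h^q)$ for every $q$.

Let $\cQ$ be the family of half-open dyadic cubes $Q$ with side
$\ell=\ell_Q\in[r_0,H]$ whose concentric dilate $4Q$ lies in $\Omega$. Dyadic
subcubes of side at least $r_0$ of a cube in $\cQ$ again belong to $\cQ$. We
call the maximal cubes \emph{top cubes}. A top cube with $\ell<H$ satisfies
$3Q\subset S_{C\ell}$, and the top cubes cover $\Omega\setminus S_{Ch}$.

Let $U_Q$ be the union of the elements with barycentre in $Q$, so that
$|U_Q|\simeq\ell^d$ for $Q\in\cQ$. Let $e_Q$ be the mean of $e$ on $U_Q$, and
let $a_Q$ be the value of $a$ at the point of $\overline\Omega$ closest to the
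centre of $Q$. Define $\cG$ as the event that $\|Y\|_\infty\le\log(1/H)$ and
\begin{equation}\label{eq:good}
 |Y(x)-Y(y)|\le|x-y|^\alpha\ \ (|x-y|\le H^{1/2}),\qquad |e|\le h^\alpha,\qquad
 |e_Q|\le h^{1+\alpha}/\ell_Q\ \ (Q\in\cQ).
\end{equation}
By \eqref{eq:S}, $\Var e|_K\lesssim h^{2\nu}$ and
$\Var e_Q\lesssim h^{2\nu}(h/\ell)^d$. The Gaussian tails therefore show that
$\cG$ is overwhelming. Let $\cG_Q\supset\cG$ be the event that \eqref{eq:good}
holds for the points of $3Q$, the elements inside $3Q$ and the subcubes of
$Q$.

Below, $V$ denotes either $H^1_0(\Omega)$, with the form
$(a\nabla w,\nabla v)$, or $V_h$, with the form $\fa[A_h](w,v)$. A function
$v\in V+\mathbb P_1$ is a \emph{local solution in $Q$} if this form vanishes
for all $w\in V$ that vanish outside $2Q$. For any $v\in V+\mathbb P_1$, let
$v^Q$ be the local solution that equals $v$ outside $2Q$. Set
\[
 \xi_Q(v):=\fint_{3Q}\nabla_hv,\qquad |v|_Q^2:=\fint_{3Q}|\D v|^2,\qquad
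 [v]_Q:=|v-\xi_Q(v)\cdot x|_Q,\qquad \tn v_Q:=|v|_Q+\ell^{-\alpha}[v]_Q .
\]
The vector-valued function $x^Q$ is denoted by $\chi_Q$ in the continuous case
and by $\chi_{Q,h}$ in the discrete case. On $\cG_Q$, both coefficients are
within $C\ell^\alpha a_Q$ of $a_QI$ near $2Q$. By \eqref{eq:ibp}, affine
functions solve the local problem for $\fa_0$. The energy estimate thus gives
\begin{equation}\label{eq:chi}
 |\chi_Q-x|_Q+|\chi_{Q,h}-x|_Q\lesssim\ell^\alpha\qquad\text{on }\cG_Q .
\end{equation}

\subsection{Deterministic regularity estimates}

The interior and boundary estimates both follow from one localisation lemma.
It applies to either choice of $V$, with $\cJ$ and $I_h$ read as the identity
in its proof when $V=H^1_0(\Omega)$.

\begin{lemma}[Localisation]\label{lem:loc}
Consider one of the following configurations.
\begin{enumerate}
\item[(i)] $(\omega_1,\omega_2,\omega_3)=(\frac32Q,2Q,3Q)$ with $Q\in\cQ$,
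$t=\ell_Q$, $y\in V+\mathbb P_1$ and $v=0$.
\item[(ii)] $(\omega_1,\omega_2,\omega_3)=(S_{t/4},S_{t/2},S_t)$ with
$r_0\le t\le H$, $y\in V$ and $v\in H^2\cap H^1_0$.
\end{enumerate}
Suppose that $|\fa_0(y,w)|\le\Theta\|\D w\|$ for all $w\in V$ vanishing
outside $\omega_2$, and put
$E:=\|\D(y-v)\|_{\omega_3}+t\|D^2v\|_{\omega_3}$. Then there is
$v'\in H^2\cap H^1_0$ with
\[
 t\|D^2v'\|\lesssim E,\qquad
 \|\D(y-v-v')\|_{\omega_1}\lesssim\Theta+(h/t)E .
\]
In case \textup{(i)}, $\Delta v'=0$ in $\omega_1$.
\end{lemma}

\begin{proof}
Choose $\eta$ with $|D^j\eta|\lesssim t^{-j}$, equal to one within $ct$ of
$\omega_1$ and to zero within $ct$ of $\Omega\setminus\omega_2$. Put
$y':=y-v$, subtracting a constant in case (i), so that
$\|y'\|_{\omega_2}\lesssim tE$. Let $w\in V$ (or $w\in V+\R$ in case (i))
satisfy $\|w\|_{\omega_2}\lesssim t\|\D w\|_{\omega_3}$. We write $\approx$
for equality up to $C(\Theta+(h/t)E)\|\D w\|_{\omega_3}$.

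For any broken function $\phi$ we have $\jump{\eta\phi}=\eta\jump\phi$ and
$|R(\eta\phi)-\eta R\phi|\lesssim(h/t)J\phi$. Therefore
\[
 \fa_0(\eta y',w)\approx
 \fa_0(y',\eta w)+(y'\nabla\eta,\G w)-(\nabla\eta\cdot\G y',w).
\]
By \eqref{eq:super}, the hypothesis and \eqref{eq:ibp},
\[
 \fa_0(y',\eta w)\approx\fa_0(y',\cJ(\eta w))
 \approx-(\nabla v,\G\cJ(\eta w))\approx(\eta\Delta v,w).
\]
By \eqref{eq:approx} and \eqref{eq:ibp},
$(y'\nabla\eta,\G w)\approx-(\nabla\cdot(\cC y'\,\nabla\eta),w)$. Hence
\begin{equation}\label{eq:F}
 \fa_0(\eta y',w)\approx(F,w),\qquad
 F:=\eta\Delta v-\nabla\eta\cdot\G y'-\nabla\cdot(\cC y'\,\nabla\eta),
 \qquad\|F\|\lesssim E/t .
\end{equation}
In case (ii) this applies to every $w\in V$. In case (i), let $\psi$ be the
normalised indicator of $\omega_2\setminus\omega_1$ and apply it to
$w-(\psi,w)$. After replacing $F$ by $F-\psi\int F$, we again have
\eqref{eq:F} for every $w\in V$, and $F=0$ in $\omega_1$.

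Let $v'\in H^2\cap H^1_0$ solve $-\Delta v'=F$, so that
$\|D^2v'\|\lesssim E/t$. By \eqref{eq:ibp}, $\fa_0(\eta y'-v',w)$ is at most
$C(\Theta+(h/t)E)\|\D w\|$ for all $w\in V$. Write
$\eta y'=\eta(y'+v-I_hv)+\eta(I_hv-v)$. Then \eqref{eq:approx} and
\eqref{eq:super} show that $\eta y'-v'$ is within $C(h/t)E$ of $V$ in the
seminorm $\|\D\cdot\|$. Coercivity of $\fa_0$ completes the proof.
\end{proof}

\begin{lemma}[Interior regularity]\label{lem:schauder}
On $\cG$, let $v$ be a local solution in $Q\in\cQ$ and let $Q'\subset Q$ be a
cube of $\cQ$ with side $r$. Then
\[
 \tn v_{Q'}\lesssim\tn v_Q,\qquad
 \tn v_{Q'}\lesssim\ell^{-\alpha}\rho(r,\ell)\,|v|_Q,\qquad
 \rho(r,\ell):=\ell^\alpha+(r/\ell)^{1-\nu}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:loc}(i) to $y=v-\xi_Q(v)\cdot x$, with
$\Theta\lesssim\ell^{\alpha+d/2}|v|_Q$ and $E\simeq\ell^{d/2}[v]_Q$. The
harmonic function $v'$ satisfies $|D^2v'|\lesssim[v]_Q/\ell$ on $\frac54Q$.
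For $r=\vartheta\ell$ with $\vartheta\le1/8$, this gives
\[
 [v]_{Q'}\le C\big(\vartheta+\vartheta^{-d/2}h/\ell\big)[v]_Q
 +C\vartheta^{-d/2}\ell^\alpha|v|_Q .
\]
Fix $\vartheta$ small. Along a chain $Q=Q_0\supset Q_1\supset\cdots$ with
sides $\ell_j=\vartheta^j\ell$, and while $\ell_j/h$ exceeds a fixed constant,
we obtain
\[
 [v]_{Q_{j+1}}\le\vartheta^\tau[v]_{Q_j}+C\ell_j^\alpha|v|_{Q_j},\qquad
 |\xi_{Q_{j+1}}(v)-\xi_{Q_j}(v)|\le C[v]_{Q_j}.
\]
Summation yields
$\max_j|v|_{Q_j}\le C|v|_Q+CH^\alpha\max_j|v|_{Q_j}$, so
$|v|_{Q_j}\lesssim|v|_Q$. Since $\tau>\alpha$, iteration gives
\[
 |v|_{Q'}\lesssim|v|_Q,\qquad
 [v]_{Q'}\lesssim(r/\ell)^\tau[v]_Q+r^\alpha|v|_Q .
\]
The remaining values of $r$ differ from some $\ell_j$ by a bounded factor.
Both claims follow, because $\tau-\alpha=1-\nu$.
\end{proof}

For $y\in\{u,z_h\}$, define
\[
 G(t):=\|\D y\|_{S_t},\qquad
 E(t):=\inf_{v\in H^2\cap H^1_0}
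 \big(\|\D(y-v)\|_{S_t}+t\|D^2v\|_{S_t}\big).
\]
Let $d_Q^2:=\fint_{3Q}(f^2+g^2)$. On $\cG$, the energy estimate for $y-y^Q$
gives
\begin{equation}\label{eq:load}
 \tn{y-y^Q}_Q\preceq\ell^{1-\alpha}d_Q .
\end{equation}

\begin{lemma}[Regularity up to the boundary]\label{lem:global}
Let $\|f\|,\|g\|\le1$ and $y\in\{u,z_h\}$. On $\cG$ we have
$G(t)\preceq t^{\tau/2}$ and $E(t)\preceq t^{(1+\alpha)/2}$ for $t\ge h$.
Moreover, for each dyadic $\ell\in[r_0,H]$,
\begin{equation}\label{eq:global}
 \sum_{\substack{Q\ \mathrm{top}\\ \ell_Q=\ell}}\ell^d|y|_Q^2\preceq\ell^\tau,
 \qquad
 \sum_{\substack{Q\ \mathrm{top}\\ \ell_Q=\ell}}\ell^d\tn y_Q^2
 \preceq\ell^{1-\alpha},
 \qquad
 \sum_{\substack{Q\in\cQ\\ \ell_Q=\ell}}\ell^d\tn y_Q^2\preceq1 .
\end{equation}
\end{lemma}

\begin{proof}
The energy estimate gives $E(t)\le G(t)\preceq1$, which suffices for
$t\ge H$. Let $r_0\le t\le H$ and let $w\in V$ vanish outside $S_{t/2}$. Take
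a smooth partition of unity $(\eta_i)$ at scale $t$ and put
$w_i=\cJ(\eta_iw)$. Then $w=\sum w_i$ and
$\sum\|\D w_i\|^2\lesssim\|\D w\|^2$ by Lemma~\ref{lem:approx}. Freezing the
coefficient on the support of each $w_i$ verifies the hypothesis of
Lemma~\ref{lem:loc}(ii) with
\[
 \Theta\lesssim t^\alpha G(t)+H^{-1}t .
\]
For $h\le r\le t/4$, that lemma yields
\[
 E(r)\lesssim(r/t)E(t)+\Theta,\qquad
 G(r)\lesssim(r/t)^{1/2}G(t)+\Theta .
\]
For the second estimate take $v=0$ and use the trace inequality
$\|\nabla v'\|_{S_r}\lesssim(r/t)^{1/2}
(\|\nabla v'\|_{S_{t/4}}+t\|D^2v'\|)$.

Iterate with a fixed small ratio $r/t$. Since $\tau<1$ and $H$ is small, we
first obtain $G(t)\preceq t^{\tau/2}$. As $2\alpha>\nu$, it follows that
$\Theta\preceq t^{(1+\alpha)/2}$. A second iteration gives the bound on $E$.

For top cubes with $\ell<H$, the Poincar\'e inequality gives
$\sum\ell^d|y|_Q^2\lesssim G(C\ell)^2$ and
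$\sum\ell^d[y]_Q^2\lesssim E(C\ell)^2$. This proves the first two bounds in
\eqref{eq:global}, since $\tau\ge1-\alpha$. For $\ell=H$ they follow from the
energy estimate.

Finally, let $Q=Q_0\subset\dots\subset Q_n$ be the ancestors of $Q$ up to its
top cube. Each $y^{Q_i}-y^{Q_{i+1}}$ is a local solution in $Q_i$. By
Lemma~\ref{lem:schauder} and \eqref{eq:load},
\[
 \tn y_Q\preceq\tn y_{Q_n}+\sum_{i\le n}\ell_{Q_i}^{1-\alpha}d_{Q_i}.
\]
Minkowski's inequality gives the last bound in \eqref{eq:global}.
\end{proof}

\section{Renormalisation and strong convergence}\label{sec:ren}

Until the proof of Theorem~\ref{thm:main}, we replace alternative (b) of
Assumption~\ref{ass:sampler} by the following stronger condition.
\begin{enumerate}
\item[(b$'$)] $Y_h=Y_h^\circ+Z$, where $Z$ is a piecewise constant centred
Gaussian field, independent of $(Y,Y_h^\circ)$, with
$\Var\,(Z,\varphi)=ch^{2s}\|\varphi\|^2$ for piecewise constant $\varphi$.
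\end{enumerate}

\subsection{Local consistency forms}

For a continuous argument $v\in H^1_0+\mathbb P_1$ put $v^\flat:=I_hv-v$. For
a discrete argument $w\in V_h+\mathbb P_1$ put $w^\flat:=w-\cC w$. The
equations for $u$, $u_h$ and $z_h$ give
\begin{equation}\label{eq:error}
 (u-u_h,g)=\fb(u,z_h)-(g,u^\flat)-(f,z_h^\flat),\qquad
 \fb(v,w):=\fa[A_h](I_hv,w)-(a\nabla v,\nabla\cC w).
\end{equation}
For a dyadic cube $Q$, let $\lambda_Q$ be its indicator convolved with a fixed
radial mollifier rescaled to radius $h$. Define
\begin{equation}\label{eq:bQ}
 \fb_Q(v,w):=\int_{U_Q}(A_h-aI)\nabla v\cdot\nabla\cC w
 +\fa[A_h](\lambda_Qv^\flat,w)+(A_h\nabla v,\G(\lambda_Qw^\flat)).
\end{equation}
These forms are additive in $Q$. For $v\in H^1_0$ we have
$\fa[A_h](v,w)=(A_h\nabla v,\G w)$, so their sum over a dyadic tiling of
$\R^d$ is $\fb$ on $H^1_0\times V_h$. For $Q\in\cQ$ we subtract the term that
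is linear in the sampling error and normalise:
\[
 B_Q(v,w):=\frac1{a_Q|U_Q|}
 \Big(\fb_Q(v,w)-e_Q\int_{U_Q}a\nabla v\cdot\nabla\cC w\Big).
\]
We aim to show that $B_Q$ has size
\[
 \mu(\ell):=h^{2\alpha}(h/\ell)^\theta .
\]
For $Q'\subset Q$, write $p_{Q'}:=|U_{Q'}|/|U_Q|$.

\begin{lemma}[Size and almost additivity]\label{lem:add}
On $\cG$, the following hold for all $v,w$ and $Q\in\cQ$. If $\ell=r_0$, then
\begin{equation}\label{eq:base}
 |B_Q(v,w)|\lesssim(h^{2\alpha}+\|m\|_\infty)\tn v_Q\tn w_Q .
\end{equation}
If $\ell>r_0$ and $Q'$ runs over the children of $Q$, then
\begin{equation}\label{eq:add}
 \Big|B_Q(v,w)-\sum_{Q'}p_{Q'}\frac{a_{Q'}}{a_Q}B_{Q'}(v,w)\Big|
 \lesssim\mu(\ell)\tn v_Q\tn w_Q .
\end{equation}
\end{lemma}

\begin{proof}
First let $Q$ be any dyadic cube of side $r_0$, and let
$\xi,\zeta\in\R^d$. By \eqref{eq:ibp}, we may subtract a constant vector from
any field integrated against $\G(\lambda_Qv^\flat)$ or
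$\G(\lambda_Qw^\flat)$. The other terms of $\fa[A_h](\lambda_Qv^\flat,w)$
contain a jump of $w$. Hence the last two terms of \eqref{eq:bQ} are bounded
by $Ca_Q$ times
\begin{equation}\label{eq:flat}
 \N_{2Q}(v^\flat)\big(\|\D w-\zeta\|_{2Q}+h^\alpha\|\D w\|_{2Q}\big)
 +\N_{2Q}(w^\flat)\big(\|\nabla v-\xi\|_{2Q}+h^\alpha\|\nabla v\|_{2Q}\big).
\end{equation}
For $Q\in\cQ$, Lemma~\ref{lem:approx} gives
$\N_{2Q}(v^\flat)\lesssim\ell^{d/2}[v]_Q$, and likewise for $w$. Thus
\eqref{eq:flat} is at most $Ch^{2\alpha+d}\tn v_Q\tn w_Q$ for a suitable
choice of $\xi$ and $\zeta$.

For every $Q\in\cQ$,
\begin{equation}\label{eq:density}
 \fint_{U_Q}\Big|\frac a{a_Q}\nabla v\cdot\nabla\cC w
 -\xi_Q(v)\cdot\xi_Q(w)\Big|\lesssim\ell^\alpha\tn v_Q\tn w_Q .
\end{equation}
Also $A_h-aI=a\big((Y_h-Y)I+O(h^{2\alpha}+\|m\|_\infty)\big)$. The function
$Y_h-Y-e_Q$ is $O(h^\alpha)$ and has mean zero on $U_Q$. Together with
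\eqref{eq:density}, this proves \eqref{eq:base}.

The difference in \eqref{eq:add} equals
\[
 \sum_{Q'}p_{Q'}(e_{Q'}-e_Q)\fint_{U_{Q'}}\frac a{a_Q}\nabla v\cdot\nabla\cC w .
\]
Since $\sum p_{Q'}(e_{Q'}-e_Q)=0$, \eqref{eq:good} and \eqref{eq:density}
bound it by $Ch^{1+\alpha}\ell^{\alpha-1}\tn v_Q\tn w_Q$. Finally,
$h^{1+\alpha}\ell^{\alpha-1}\lesssim\mu(\ell)$.
\end{proof}

Let $\beta(\ell)$ be the supremum of $|B_Q(v,w)|$ over $Q\in\cQ$ of side
$\ell$ and over continuous and discrete local solutions $v,w$ in $Q$ with
$\tn v_Q,\tn w_Q\le1$. Define random matrices $M_Q$ and, for $\ell>r_0$,
$\Delta_Q$ by
\[
 M_Q\xi\cdot\zeta:=1_{\cG_Q}B_Q(\xi\cdot\chi_Q,\zeta\cdot\chi_{Q,h}),\qquad
 \Delta_Q:=M_Q-\sum_{Q'\text{ child of }Q}p_{Q'}M_{Q'} .
\]
They are uniformly bounded, by \eqref{eq:chi}. Because of the factor
$a_Q^{-1}$, they are measurable with respect to the Gaussian space
\[
 \cK_Q:=\overline{\operatorname{span}}
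 \{Y(x)-Y(y),\ e|_K:\ x,y\in3Q,\ K\subset3Q\}.
\]

\begin{lemma}[Reduction to a matrix]\label{lem:matrix}
On $\cG$, let $Q\in\cQ$ and let $r\in[r_0,\ell]$ be dyadic. Then
\begin{equation}\label{eq:crude}
 \beta(\ell)\lesssim\beta(r)+\mu(r),
\end{equation}
and for local solutions $v,w$ in $Q$,
\begin{equation}\label{eq:matrix}
 |B_Q(v,w)-M_Q\xi_Q(v)\cdot\xi_Q(w)|
 \lesssim\big(\rho(r,\ell)\beta(r)+\mu(r)\big)\tn v_Q\tn w_Q .
\end{equation}
If $r<\ell$, then also
\begin{equation}\label{eq:Delta}
 |\Delta_Q|\lesssim\rho(r,\ell)\beta(r)+\mu(r).
\end{equation}
\end{lemma}

\begin{proof}
Iterate \eqref{eq:add} down to side $r$. By Lemma~\ref{lem:schauder} the
errors form a geometric series, so
\begin{equation}\label{eq:multi}
 |B_Q(v,w)|\lesssim\beta(r)\max_{Q'\subset Q,\ \ell_{Q'}=r}
 \tn v_{Q'}\tn w_{Q'}+\mu(r)\tn v_Q\tn w_Q .
\end{equation}
This gives \eqref{eq:crude}.

By \eqref{eq:chi}, the local solution $v_1:=v-\xi_Q(v)\cdot\chi_Q$ satisfies
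$|v_1|_Q\lesssim\ell^\alpha\tn v_Q$. Hence $\tn{v_1}_Q\lesssim\tn v_Q$ and, by
Lemma~\ref{lem:schauder}, $\tn{v_1}_{Q'}\lesssim\rho(r,\ell)\tn v_Q$. The same
holds for $w_1:=w-\xi_Q(w)\cdot\chi_{Q,h}$. The difference in
\eqref{eq:matrix} is $B_Q(v_1,w)+B_Q(v-v_1,w_1)$, and \eqref{eq:multi} proves
the claim.

For \eqref{eq:Delta}, apply \eqref{eq:add} to the components of $\chi_Q$ and
$\chi_{Q,h}$, and then apply \eqref{eq:matrix} in each child $Q'$. The mean
gradients of $\chi_Q$ and $\chi_{Q,h}$ on $3Q'$ are $I+O(\ell^\alpha)$, and
$a_{Q'}/a_Q=1+O(\ell^\alpha)$. It remains to note that
$|M_{Q'}|\lesssim\beta(r)+\mu(r)$ by \eqref{eq:crude}.
\end{proof}

\subsection{The counterterm}

Call $m$ \emph{balanced} if $\|m\|_\infty\lesssim h^{2\alpha}\log(1/h)$ and
\begin{equation}\label{eq:balanced}
 |\E M_Q|\le\sum_{\ell'>\ell_Q}\ \max_{Q'\in\cQ,\ \ell_{Q'}=\ell'}
 |\E\Delta_{Q'}|\qquad\forall Q\in\cQ,
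\end{equation}
where the sum is over dyadic $\ell'\le H$.

\begin{lemma}[Existence of a counterterm]\label{lem:counter}
Consider fields $m$ that take a constant value $m_{Q_0}$ on $U_{Q_0}$ for each
$Q_0\in\cQ$ of side $r_0$ and vanish elsewhere. The map
\[
 \Psi(m)_{Q_0}:=m_{Q_0}-
 \E\Big[M_{Q_0}+\sum_{Q\in\cQ,\ Q\supsetneq Q_0}\Delta_Q\Big]
\]
is a contraction of the ball $\|m\|_\infty\le h^\alpha$, with constant
$O(H^\alpha)$. Its fixed point is balanced.
\end{lemma}

\begin{proof}
Let $m,m'$ lie in the ball and put $\dot m=m-m'$. We work on $\cG_Q$. The
energy estimate shows that $\chi_{Q,h}$ changes by $O(\|\dot m\|_\infty)$ in
$|\cdot|_Q$. Moreover $|B_Q(\chi_Q,w)|\lesssim\ell^\alpha|w|_Q$ for all
discrete $w$. This follows from \eqref{eq:bQ} and \eqref{eq:chi} after
subtracting the constant $a_QI$ from $A_h\nabla\chi_Q$ in the last term.

The form $B_Q$ itself is affine in $m$. By \eqref{eq:chi}, the change in the
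first term of \eqref{eq:bQ} contributes
$\fint_{U_Q}\dot m+O(\ell^\alpha\|\dot m\|_\infty)$ to $M_Q$. The other two
terms contribute $O(\ell^\alpha\|\dot m\|_\infty)$. As $\cG_Q$ is overwhelming
and independent of $m$,
\begin{equation}\label{eq:lip}
 \E M_Q(m)-\E M_Q(m')=\fint_{U_Q}\dot m+O(\ell^\alpha\|\dot m\|_\infty).
\end{equation}
The averages of $\dot m$ cancel in $\Delta_Q$ and in $m_{Q_0}-\E M_{Q_0}$.
Summing over scales gives the Lipschitz constant $O(H^\alpha)$.

For $m=0$, \eqref{eq:base} and \eqref{eq:crude} give
$|\E M_Q|\lesssim h^{2\alpha}$. Thus
$\|\Psi(0)\|_\infty\lesssim h^{2\alpha}\log(1/h)$. The ball is therefore
invariant, and the fixed point obeys the same bound. Average the fixed point
equation over $Q_0\subset Q$ with weights $p_{Q_0}$. The terms inside $Q$
telescope, leaving $\E M_Q=-\sum_{Q'\supsetneq Q}\E\Delta_{Q'}$. This implies
\eqref{eq:balanced}.
\end{proof}

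\subsection{Concentration across scales}

We use the following form of \cite[Theorem~1(i)]{CDP15}. Let $P_1,\dots,P_n$
be the orthogonal projections onto closed subspaces of a Gaussian Hilbert
space, and suppose that $\sum P_i\le qI$ with $q\ge1$. If $F_i\ge0$ is bounded
and measurable with respect to the $i$th subspace, then
\begin{equation}\label{eq:BL}
 \E\prod_iF_i\le\prod_i(\E F_i^q)^{1/q}.
\end{equation}
For finite-dimensional subspaces, the hypothesis says that the Gram matrix of
their orthonormal bases is at most $qI$, which is the condition in
\cite{CDP15}. The general case follows by martingale convergence.

\begin{lemma}[Concentration of local quantities]\label{lem:conc}
Let $Q\in\cQ$ and let $Q'$ run over its subcubes of side $r\ge r_0$. If
$F_{Q'}$ is $\cK_{Q'}$-measurable and $|F_{Q'}|\le1$, then, with overwhelming
probability,
\[
 \Big|\sum_{Q'}p_{Q'}(F_{Q'}-\E F_{Q'})\Big|\le(r/\ell)^{1-\nu}\log(1/h).
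\]
\end{lemma}

\begin{proof}
Let $P_{Q'}$ be the projection onto $\cK_{Q'}$, and let $X$ be a unit vector
in the underlying Gaussian space. Put $\phi:=\E[XY]$ and $\varphi:=\E[Xe]$.
Assumption~\ref{ass:field} and \eqref{eq:S} give
$\|\phi\|_{H^s(\Omega)}\lesssim1$ and $\|\varphi\|\lesssim h^s$.

Choose a cut-off $\eta$ at scale $r$, equal to one on $3Q'$ and supported in
the interior of $4Q'$. Let $c$ be the mean of $\phi$ on $4Q'$. By
Assumption~\ref{ass:field} and scaling, there is $X_1$ in the closed span of
$Y$ with $\E[X_1Y]=\eta(\phi-c)$ and
\[
 \|X_1\|_{L^2(\Xi)}\lesssim\|\eta(\phi-c)\|_{H^s(\R^d)}
 \lesssim|\phi|_{H^s(4Q')}+r^{1-s}\|\nabla\phi\|_{4Q'} .
\]
In case (a), $X$ and $X_1$ have the same covariances with the generators of
$\cK_{Q'}$. In case (b$'$), add a variable $X_2$ in the span of $Z$ such that
$\E[X_2e]=\varphi-\E[X_1e]$ on the elements inside $3Q'$ and $\E[X_2e]=0$
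elsewhere. It is independent of $Y$. By \eqref{eq:S}, its norm is at most
$C(h^{-s}\|\varphi\|_{3Q'}+\|X_1\|_{L^2(\Xi)})$. In either case we have
constructed a variable with the same projection onto $\cK_{Q'}$ as $X$.
Summing,
\[
 \sum_{Q'}\|P_{Q'}X\|_{L^2(\Xi)}^2
 \lesssim1+r^{2-2s}\|\nabla\phi\|_{4Q}^2\lesssim(\ell/r)^{2s-2}.
\]
Here $\|\nabla\phi\|_{4Q}\lesssim\ell^{s-1}$ follows from the Sobolev and
H\"older inequalities, because $0<s-1<d/2$.

Thus \eqref{eq:BL} holds with $q\simeq(\ell/r)^{2s-2}$. Together with
Hoeffding's lemma, it gives
\[
 \E\exp\Big(t\sum p_{Q'}(F_{Q'}-\E F_{Q'})\Big)
 \le\exp\Big(\tfrac12qt^2\sum p_{Q'}^2\Big)
 \le\exp\big(Ct^2(r/\ell)^{2-2\nu}\big)
\]
for $t\in\R$. Markov's inequality completes the proof.
\end{proof}

\begin{proposition}[Decay of the consistency forms]\label{prop:decay}
If $m$ is balanced, then, with overwhelming probability,
$\beta(\ell)\le H^{-2}\mu(\ell)$ for all dyadic $\ell\in[r_0,H]$.
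\end{proposition}

\begin{proof}
Let $\Lambda$ be the largest power of two not exceeding $H^{-\alpha}$, and put
$L:=\log(1/h)$. Call a deterministic number $X\ge1$ \emph{valid} if
$\beta(\ell)\le X\mu(\ell)$ for all $\ell$ with overwhelming probability. By
\eqref{eq:base} and \eqref{eq:crude}, $\beta(\ell)\lesssim h^{2\alpha}L$ on
$\cG$. Thus $h^{-1}$ is valid, and $\beta(\ell)\lesssim\Lambda L\mu(\ell)$
whenever $\ell\le\Lambda r_0$.

Suppose that $X$ is valid. Let $Q$ have side $\ell>\Lambda r_0$ and put
$r=\ell/\Lambda$. For $r\le\ell'\le\ell$, the choice of $\Lambda$ gives
$\rho(r,\ell')\lesssim(r/\ell')^{1-\nu}$. Set
\[
 W(\ell):=(\Lambda^{\nu-1}X+1)\,\mu(\ell/\Lambda)
 =\big(\Lambda^{-(1-\nu-\theta)}X+\Lambda^\theta\big)\mu(\ell).
\]

\emph{The mean.} For a cube $Q'$ of side $\ell'>\ell$, apply \eqref{eq:Delta}
with inner scale $\ell'/\Lambda$. Since $\Delta_{Q'}$ is bounded, this gives
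$|\E\Delta_{Q'}|\lesssim W(\ell')$. Summing the geometric series in
\eqref{eq:balanced} yields $|\E M_Q|\lesssim W(\ell)$.

\emph{The fluctuation.} By definition of $\Delta$,
\[
 M_Q=\sum_{\ell_{Q'}=r}p_{Q'}M_{Q'}
 +\sum_{r<\ell'\le\ell}\ \sum_{\ell_{Q'}=\ell'}p_{Q'}\Delta_{Q'},
\]
where $Q'\subset Q$ throughout. With overwhelming probability, the matrices at
level $\ell'\in[r,\ell]$ are bounded by
\[
 C\big((r/\ell')^{1-\nu}X+1\big)\mu(r),
\]
by \eqref{eq:Delta} and the definition of $\beta(r)$. Truncate their entries
at this deterministic level. This preserves $\cK_{Q'}$-measurability and
changes their means by $O(h^q)$ for every $q$. Lemma~\ref{lem:conc} supplies
the factor $(\ell'/\ell)^{1-\nu}L$ at level $\ell'$. There are $O(L)$ levels,
so $|M_Q-\E M_Q|\lesssim L^2W(\ell)$ with overwhelming probability.

There are $O(h^{-d})$ cubes. A union bound and \eqref{eq:matrix} now show that
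\[
 CL^2\big(\Lambda^{-(1-\nu-\theta)}X+\Lambda\big)
\]
is valid. Since $\theta<1-\nu$ and $\Lambda\simeq h^{-\alpha\delta}$, each
repetition gains a fixed power of $h$ until $X\le\Lambda^2\le H^{-2}$. The
number of repetitions is independent of $h$.
\end{proof}

\subsection{Strong convergence}

\begin{proposition}[Resolvent error]\label{prop:error}
If $m$ is balanced, then $\|T-T_h\|\preceq h^{2\alpha+\theta}$ with
overwhelming probability, and also in $L^q(\Xi)$ for every $q<\infty$.
\end{proposition}

\begin{proof}
We work on $\cG$ and on the event of Proposition~\ref{prop:decay}, with
$\|f\|,\|g\|\le1$, and estimate the terms of \eqref{eq:error}. Note that
\[
 2\alpha+\theta\le\alpha+\tau\le1+\alpha,\qquad
 \sum_{\ell\le H}\mu(\ell)\ell^{1-\alpha}\lesssim h^{2\alpha+\theta}.
\]
Lemmas~\ref{lem:approx} and~\ref{lem:global} give
$\|u^\flat\|+\|z_h^\flat\|\preceq h^{1+\alpha}$. Here we use
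\eqref{eq:global} on the cubes of $\cQ$ of side $r_0$, and the bound on
$E(Ch)$ near the boundary.

Split $\fb$ into the contributions of the top cubes and of the dyadic cubes of
side $r_0$ outside $\cQ$. The latter only involve $S_{Ch}$. Let $G$ and $E$
denote the larger of the values of $G(Ch)$ and $E(Ch)$ for $u$ and $z_h$. By
\eqref{eq:approx}, \eqref{eq:flat} and the Poincar\'e inequality on the convex
sets $2Q\cap\Omega$, their total contribution is
\[
 \preceq h^\alpha G^2+E(E+h^\alpha G)\preceq h^{\alpha+\tau}.
\]
On the top cubes, \eqref{eq:good} and \eqref{eq:global} bound the subtracted
linear terms:
\[
 \sum_{Q\ \mathrm{top}}\Big|e_Q\int_{U_Q}a\nabla u\cdot\nabla\cC z_h\Big|
 \preceq\sum_\ell h^{1+\alpha}\ell^{\tau-1}\lesssim h^{\alpha+\tau}.
\]

It remains to bound $\sum_{Q\ \mathrm{top}}a_Q|U_Q|B_Q(u,z_h)$. Put
\[
 n_Q:=\tn u_Q+\tn{z_h}_Q+\ell^{1-\alpha}d_Q,\qquad
 \mathcal E_Q:=a_Q|U_Q|\big(B_Q(u,z_h)-B_Q(u^Q,z_h^Q)\big).
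\]
Proposition~\ref{prop:decay}, \eqref{eq:load} and \eqref{eq:global} give
\[
 \sum_{Q\ \mathrm{top}}a_Q|U_Q||B_Q(u^Q,z_h^Q)|
 \preceq\sum_{Q\ \mathrm{top}}\ell^d\mu(\ell)n_Q^2
 \preceq\sum_\ell\mu(\ell)\ell^{1-\alpha}.
\]
We claim that, for every $Q\in\cQ$,
\begin{equation}\label{eq:tele}
 \Big|\mathcal E_Q-\sum_{Q'\text{ child of }Q}\mathcal E_{Q'}\Big|
 \preceq\ell^d\mu(\ell)\ell^{1-\alpha}d_Qn_Q,
\end{equation}
where the sum is empty if $\ell=r_0$. In that case the claim follows from
\eqref{eq:base} and \eqref{eq:load}. Otherwise, the difference in
\eqref{eq:tele} has two parts. The first is the change in the bilinear
remainder of \eqref{eq:add}, multiplied by $a_Q|U_Q|$, when $(u,z_h)$ is
replaced by $(u^Q,z_h^Q)$. It is controlled by \eqref{eq:load}. The second is
\[
 \sum_{Q'}a_{Q'}|U_{Q'}|
 \big(B_{Q'}(u^{Q'},z_h^{Q'})-B_{Q'}(u^Q,z_h^Q)\big).
\]
All its arguments are local solutions in $Q'$, so it is controlled by
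Proposition~\ref{prop:decay} and \eqref{eq:load}. This proves \eqref{eq:tele}.

At each level, $\sum\ell^dd_Qn_Q\preceq1$ by \eqref{eq:global}. Summing
\eqref{eq:tele} over $\cQ$ therefore gives
$|\sum_{Q\ \mathrm{top}}\mathcal E_Q|\preceq h^{2\alpha+\theta}$. This proves
the first assertion. For the second, use
$\|T\|+\|T_h\|\lesssim\exp(\|Y\|_\infty+\|e\|_\infty)$ on the exceptional
event. The moments of this quantity are bounded uniformly in $h$.
\end{proof}

\begin{proposition}[Optimality and the Galerkin barrier]\label{prop:lower}
Let $f\ne0$ and $N\ge1$. Suppose that $\tilde u\in L^2(\Xi;L^2(\Omega))$
either takes values in a deterministic subspace of dimension $N$, or is a
function of $N$ centred variables that are jointly Gaussian with $Y$. Then
\begin{equation}\label{eq:lower}
 \|u-\tilde u\|_{L^2(\Xi;L^2(\Omega))}\gtrsim N^{-(1+\nu)/d}.
\end{equation}
In the conforming case, the Galerkin solution $u_h^{\mathrm G}$ with the exact
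coefficient $a$ satisfies
$\|u-u_h^{\mathrm G}\|_{L^2(\Xi;L^2(\Omega))}\gtrsim h^{2\nu}$.
\end{proposition}

\begin{proof}
Let $X_\phi$ be the Gaussian variable associated with $\phi\in\cH$, and define
$\mathcal S:\cH\to L^2(\Omega)$ by $\mathcal S\phi:=\E[uX_\phi]$. The
corresponding operator for $\tilde u$ has rank at most $N$ in both cases. By
Bessel's inequality,
\[
 \E\|u-\tilde u\|^2\ge\sum_{n>N}\sigma_n(\mathcal S)^2,
\]
where $\sigma_n$ denotes the singular values. It suffices to prove
$\sigma_n(\mathcal S)\gtrsim n^{-(s+1)/d}$. Differentiating the
Cameron--Martin formula gives
\[
 (\mathcal S\phi,g)=-\E\int_\Omega\phi\,a\nabla u\cdot\nabla Tg .
\]

Take the cubes $Q_j\subset\Omega$ of a grid of small side $t$, with centres
$x_j$. Let $\psi\ne0$ be a smooth radial function supported in the ball of
radius $1/4$, and put $\psi_j=\psi((\cdot-x_j)/t)$. For coefficient vectors
$b,c$, set
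\[
 \phi=t^{1-d/2}\sum b_j\partial_1\psi_j,\qquad
 g=-t^{2-d/2}\sum c_j\Delta\psi_j .
\]
Then $\|\phi\|_\cH\lesssim t^{-s}|b|$ and $\|g\|\lesssim|c|$. Comparing $Tg$
with $t^{2-d/2}\sum c_j\psi_j/a(x_j)$ in the energy norm gives
\[
 \Big\|a\nabla Tg-t^{2-d/2}\sum c_j\nabla\psi_j\Big\|
 \le K_\ast t^{1+\alpha}|c|,
\]
where the random variable $K_\ast$ has all moments. Consequently,
\[
 \Big|t^{-1}(\mathcal S\phi,g)+\sum b_jc_jk_j\Big|
 \lesssim t^\alpha|c|\Big(\sum b_j^2\fint_{Q_j}\E|\nabla u|^2\Big)^{1/2},
 \qquad
 k_j:=t^{2-d}\int\partial_1\psi_j\,\nabla\psi_j\cdot\nabla\E u .
\]
As $t\to0$, the function $\sum k_j1_{Q_j}$ converges in $L^2(\Omega)$ to
$\|\partial_1\psi\|_{L^2(\R^d)}^2\,\partial_1\E u$. This limit is non-zero,
because $\E u\in H^1_0(\Omega)$ and $(f,\E u)>0$. Together with Chebyshev's
inequality, this gives $n\gtrsim t^{-d}$ indices for which $|k_j|\gtrsim1$ and
$\fint_{Q_j}\E|\nabla u|^2\lesssim1$. On these indices the diagonal term
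dominates for small $t$. Thus $\sigma_n(\mathcal S)\gtrsim t^{s+1}$, which
proves \eqref{eq:lower}.

For the Galerkin solution, orthogonality and \eqref{eq:approx} give
\[
 \|f\|\,\|u-u_h^{\mathrm G}\|
 \ge\int_\Omega a|\nabla(u-u_h^{\mathrm G})|^2
 \gtrsim e^{-\|Y\|_\infty}h^{-2}\dist_{L^2}(u,V_h)^2 .
\]
Multiply by $e^{\|Y\|_\infty}$ and take expectations. The Cauchy--Schwarz
inequality and \eqref{eq:lower}, with $N=\dim V_h\simeq h^{-d}$, complete the
proof.
\end{proof}

\begin{theorem}[Strong convergence at the optimal exponent]\label{thm:main}
Let $d\in\{2,3\}$ and $0<\nu<1$, and let Assumptions~\ref{ass:field},
\ref{ass:mesh} and \ref{ass:sampler} hold. For every $\eps>0$ and all
sufficiently small $h$, there is a deterministic piecewise constant matrix
field $m$, with $\|m\|_\infty\lesssim h^{2\nu-\eps}$, such that the scheme
\eqref{eq:scheme} satisfies
\[
 \big(\E\|T-T_h\|^q\big)^{1/q}\lesssim h^{1+\nu-\eps}\qquad\forall q<\infty .
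\]
In particular, for every non-zero $f\in L^2(\Omega)$,
\begin{equation}\label{eq:main}
 \boxed{\,c\,h^{1+\nu}\le\|u-u_h\|_{L^2(\Xi;L^2(\Omega))}
 \le C\,h^{1+\nu-\eps}\,}
\end{equation}
with $c,C>0$ independent of $h$. The field $m$ does not depend on $f$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{eq:lower}. Under (a) or (b$'$), the upper bounds
follow from Lemma~\ref{lem:counter} and Proposition~\ref{prop:error} on taking
$\alpha$ close to $\nu$, $\theta$ close to $1-\nu$ and $\delta$ small.

Suppose that (b) holds. The covariance operator $\Sigma$ of $Y_h$ on piecewise
constants satisfies $\Sigma\ge\varsigma I$, with $\varsigma=ch^{2s}$. On an
enlarged probability space, set $Z=\varsigma\Sigma^{-1}Y_h+Z_0$, where $Z_0$
is an independent centred Gaussian vector with covariance
$\varsigma I-\varsigma^2\Sigma^{-1}$. Then $Z$ has covariance $\varsigma I$
and is independent of $Y_h^\circ:=Y_h-Z$. Let $Z'$ and $Z''$ be copies of $Z$,
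independent of each other and of everything else.

The pair $(Y,Y_h^\circ+Z')$ satisfies \eqref{eq:S} and (b$'$). Choose $m$ for
this pair, and write $T_h[\cdot]$ for the dependence of $T_h$ on the discrete
field. Both $T_h[Y_h^\circ+Z']$ and $T_h[Y_h^\circ+Z'']$ are within
$Ch^{1+\nu-\eps}$ of $T$ in $L^q(\Xi)$, and hence within twice that distance
of each other. The triples $(Y_h^\circ,Z,Z')$ and $(Y_h^\circ,Z'',Z')$ have
the same law. The same bound therefore holds for
$T_h[Y_h]-T_h[Y_h^\circ+Z']$, and the triangle inequality finishes the proof.
\end{proof}

\section{Extrapolation on uniform meshes}\label{sec:uniform}

Let $\Omega=(0,1)^d$ and $h=2^{-n}$. The mesh is either the lattice of cubes
of side $h$, or its subdivision by a fixed triangulation that is invariant
under the symmetries of the cube. The triangulation defining $\cC$ is chosen
with the same invariance. Let $Y$ be the stationary field \eqref{eq:matern}.
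On every mesh, $Y_h$ consists of the element means of $Y$ or, if $s\le2$, of
its barycentre values. Write $T_h^0$ and $u_h^0$ for the operator and solution
in \eqref{eq:scheme} with $m=0$. Let $p$ be the largest integer with
$2p\nu<1+\nu$.

\begin{theorem}[Expansion of the uncorrected method]\label{thm:uniform}
There are deterministic constants $c_1,\dots,c_p$ such that, for all $\eps>0$
and $q<\infty$,
\[
 \boxed{\,\Big(\E\Big\|T_h^0-\Big(1+\sum_{j=1}^pc_jh^{2j\nu}\Big)T\Big\|^q
 \Big)^{1/q}\lesssim h^{1+\nu-\eps}.\,}
\]
\end{theorem}

\begin{proof}
We may take $\eps$ so small that $2p\nu<1+\nu-\eps$. Choose
$\alpha,\theta,\delta$ so that Proposition~\ref{prop:error} gives the rate
$1+\nu-\eps$.

\emph{A scalar counterterm.} Take $m$ to be a constant multiple of $I$, and
identify it with that scalar. Then $T_h=T_h^0/(1+m)$, the local solutions do
not depend on $m$, and $M_Q=M_Q^0+mM_Q^1$. By stationarity and symmetry,
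$\E M_Q^0$ and $\E M_Q^1$ are multiples of $I$ that depend only on the side of
$Q$. As in the proof of Lemma~\ref{lem:counter},
$\E M_Q^0=O(h^{2\alpha})$ and $\E M_Q^1=I+O(H^\alpha)$. For a cube of side
$H$, set
\[
 m_h:=-\E\tr M_Q^0\big/\E\tr M_Q^1 .
\]
With this choice, $\E M_Q=0$ at side $H$, and \eqref{eq:balanced} follows by
telescoping. Proposition~\ref{prop:error} gives
\begin{equation}\label{eq:scalar}
 \|T_h^0-(1+m_h)T\|\lesssim h^{1+\nu-\eps}
\end{equation}
with overwhelming probability and in every $L^q(\Xi)$. Since $m_h$ is defined
on a single cube, \eqref{eq:scalar} holds with the same $m_h$ on $(0,1/2)^d$.

\emph{Dependence on the amplitude.} Repeat the construction for $\sigma Y$,
$0<\sigma\le1$, keeping the events $\cG$ and $\cG_Q$ defined by $Y$. These
events are still overwhelming and imply the required bounds. We obtain
\eqref{eq:scalar} with a constant $m_h(\sigma)$.

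Now let $\sigma$ be complex, with $|\sigma|\le c_\ast H^{-\alpha}$ and
$c_\ast$ small. On $\cG_Q$, the normalised coefficients are within
$O(c_\ast)$ of one. A Neumann series shows that $\chi_Q$ and $\chi_{Q,h}$ are
holomorphic in $\sigma$ and within $O(c_\ast)$ of $x$ in $|\cdot|_Q$. Hence
$M_Q^0=O(1)$ and $M_Q^1=I+O(c_\ast)$, and $m_h(\sigma)$ is bounded and
holomorphic in this disc. It vanishes at zero and is even, by the symmetry
$Y\mapsto-Y$. Cauchy's estimates give $j_0\ge p$, independent of $h$, such
that
\begin{equation}\label{eq:poly}
 m_h(\sigma)=\sum_{j=1}^{j_0}m_{h,j}\sigma^{2j}+O(h^2)
 \qquad(|\sigma|\le1).
\end{equation}

\emph{Scaling.} Fix $\sigma\in(0,1]$ and take $f=1$. Apply \eqref{eq:scalar}
on $(0,1/2)^d$ and dilate by two. On $\Omega$, with the field
$\sigma Y(\cdot/2)$, we obtain
\[
 \|u_{2h}^0-(1+m_h(\sigma))u\|\lesssim h^{1+\nu-\eps}
\]
with probability tending to one. This field solves \eqref{eq:matern} with
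parameters $(\kappa/2,2^{-\nu}\sigma\sigma_0)$.

For $d\le3$, two fields of the form \eqref{eq:matern} with the same $\nu$ and
the same noise amplitude have equivalent laws on bounded sets, whatever their
values of $\kappa$ \cite[Theorem~2]{Zha04}. Equivalence preserves sequences of
events whose probabilities tend to one. The last estimate therefore also holds
with probability tending to one for the field $2^{-\nu}\sigma Y$. For that
field, \eqref{eq:scalar} gives the same estimate with
$m_{2h}(2^{-\nu}\sigma)$ in place of $m_h(\sigma)$. Since $u\ne0$ almost
surely and both constants are deterministic,
\[
 m_h(\sigma)=m_{2h}(2^{-\nu}\sigma)+O(h^{1+\nu-\eps}).
\]

Use this relation at $j_0$ distinct values of $\sigma$ in \eqref{eq:poly}. It
follows that
\[
 h^{-2j\nu}m_{h,j}-(2h)^{-2j\nu}m_{2h,j}=O(h^{1+\nu-\eps-2j\nu}).
\]
Summing over dyadic mesh sizes gives
$m_{h,j}=c_jh^{2j\nu}+O(h^{1+\nu-\eps})$ for $j\le p$, and
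$m_{h,j}=O(h^{1+\nu-\eps})$ for $j>p$. Insert these into \eqref{eq:poly} and
\eqref{eq:scalar} with $\sigma=1$. The constants $c_j$ do not depend on
$\eps$, by uniqueness of asymptotic expansions.
\end{proof}

\begin{corollary}[An explicit method]\label{cor:extrap}
Define weights $w_0,\dots,w_p$ by
\[
 \sum_{i=0}^pw_it^i=\prod_{j=1}^p\frac{t-4^{j\nu}}{1-4^{j\nu}} .
\]
Then $\hat u_h:=\sum_{i=0}^pw_iu^0_{2^ih}$, with all terms computed from the
same sample of $Y$, satisfies \eqref{eq:main}. For $\nu=1/2$ this is
$\hat u_h=2u_h^0-u_{2h}^0$.
\end{corollary}

\begin{proof}
The weights sum to one and satisfy $\sum_iw_i2^{2ij\nu}=0$ for $1\le j\le p$.
The upper bound follows from Theorem~\ref{thm:uniform}, and the lower bound
from Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}[Multilevel sampling]
Suppose that sampling the field and solving \eqref{eq:scheme} cost
$O(h^{-d-\eps})$. The multilevel Monte Carlo theorem \cite{Gil15}, applied to
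$\hat u_h$, gives root mean square error $\mathrm{tol}$ for $\E u$ in
$L^2(\Omega)$ at cost $O(\mathrm{tol}^{-\max\{2,\,d/(1+\nu)\}-\eps})$. The
Galerkin rate gives the exponent $\max\{2,d/(2\nu)\}$ instead. For the
exponential covariance in three dimensions, the exponent falls from three to
two.
\end{remark}

\end{document}
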